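# Optimal growth exponents in the Kobayashi–Ochiai theorem

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Throughout, $(X,\omega)$ is a connected compact Hermitian manifold of dimension $n$, and $\varphi:\mathbb C^n\dashrightarrow X$ is a non-degenerate meromorphic map. By the Kobayashi–Ochiai theorem [12], the Kodaira dimension $\kappa$ of $X$ is less than $n$. We study how slowly $\varphi$ can grow when $\kappa$ is positive.

Put $\beta=i\partial\bar\partial|z|^2$ and $B_r=\{|z|<r\}$. The *characteristic function* and the *mean degree* of $\varphi$ are
$$T(r)=\int_1^r\frac{dt}{t^{2n-1}}\int_{B_t}\varphi^*\omega\wedge\beta^{n-1},\qquad \deg(r)=\int_{B_r}\varphi^*\omega^n\Big/\int_X\omega^n .$$
The *order* of $\varphi$ is $\limsup \log T(r)/\log r$. The *lower order* $\underline\rho$ is the corresponding $\liminf$. Campana and Păun proved the following.

**Theorem** ([4]). *If $X$ is Kähler, $K_X$ is pseudo-effective of numerical dimension $\nu$, and $\varphi$ is holomorphic, then $T(r)^{n-\nu}\ge Cr^{2n}$ for large $r$.*

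Noguchi–Winkelmann [16] and Campana–Winkelmann [5] later studied maps of order less than $2$. For $\nu>0$ the exponent $2n/(n-\nu)$ seems to have remained the best known, and [5, Question 6] asks whether it is optimal. An analogue for the mean degree is asked for at the end of [4, §2].

Our first result addresses both questions. If $\kappa\ge1$, set
$$\delta(X)=\Big(\limsup_{m\to\infty}\frac{\kappa!\,h^0(X,mK_X)}{m^\kappa}\Big)^{1/\kappa}.$$
This root of the Iitaka volume is positive and finite [20]. If $\kappa\le0$, set $\delta(X)=0$.

**Theorem 1.** *Let $X$ be Kähler, with $K_X$ pseudo-effective of numerical dimension $\nu$. There is $C>0$ such that, for $r\ge2$,*
$$T(r)^{n-\nu}\ge C\,r^{2n+2\delta(X)},\qquad \deg(r)\ge C\,r^{2n+2\delta(X)}.$$

Both exponents are attained for every pair $(n,\nu)$ with $1\le\nu\le n-1$ (Theorem 3). There is also a version without the Kähler hypothesis.

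**Theorem 1′.** *For any compact complex manifold with $1\le\kappa\le n-1$, one has $(n-\kappa)\underline\rho\ge 2n+2\delta(X)$. If $\underline\rho<\infty$, the base of the Iitaka fibration is unirational.*

The last assertion gives a negative answer to [5, Question 2]: some projective surfaces are dominated by $\mathbb C^2$, but only by maps of infinite order.

Thus the exponent of [4] is never attained when $\kappa\ge1$. For projective $X$, the recent good minimal model theorem (due to OpenAI, see [11]) gives $\kappa=\nu$, so the gain is strict whenever $\nu\ge1$. The effective Iitaka theorem of [17] then bounds $\delta(X)$ below in terms of $n$. These preprints are not used in any proof here.

We next look for the best exponent that depends only on $n$ and $\kappa$.

**Theorem 2.** *Assume $\kappa\ge1$ and $d:=n-\kappa\ge1$.*

*(a) If $d=1$, then $\underline\rho\ge 2n+2$.*

*(b) If $d=2$ and $X$ is projective, then $\underline\rho\ge n+\frac13$.*

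*(c) Suppose that $X$ is projective and that the geometric generic fibre of its Iitaka fibration is birational to an étale quotient of an abelian variety. Then $d\,\underline\rho\ge 2n+\frac23$. If $d$ divides $n+1$, then $d\,\underline\rho\ge2n+2$.*

**Theorem 3.** *Let $1\le\kappa\le n-1$ and $d=n-\kappa$. In each case below there are a projective $n$-fold $X$, with $\kappa(X)=\nu(X)=\kappa$ and abelian Iitaka fibres, and a non-degenerate map $\varphi$ as stated.*

*(a) For every integer $e>n/d$: $\ \delta(X)=de-n$, $\ T(r)\asymp r^{2e}$ and $\deg(r)\asymp r^{2de}$.*

*(b) If $6\kappa+2=dp$ with $p\equiv1 \bmod 6$, for instance if $d=2$ and $n$ is even: $\varphi$ is holomorphic of order $(2n+\frac23)/d$.*

*(c) For all $n,\kappa$: $\varphi$ is holomorphic of order at most $(2n+2)/d+\frac13$.*

*There is also a non-degenerate holomorphic map of order $6$ from $\mathbb C^2$ to a Kähler surface with $\kappa=1$.*

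**Corollary.** *The least order of a non-degenerate meromorphic map from $\mathbb C^n$ to a projective $n$-fold of Kodaira dimension $n-1\ge1$ is $2n+2$. For Kodaira dimension $n-2$ and even $n\ge4$, it is $n+\frac13$.*

The corresponding bounds in [4] are $2n$ and $n$. For the other pairs $(n,\kappa)$ we obtain upper and lower bounds, but not the exact infimum. Note also that the maps in Theorem 3(a) have points of indeterminacy. We leave the following open.

**Question.** *Does Theorem 2(c) hold with no hypothesis on the fibres?*

The proof of Theorem 1 refines the method of [4]. Theorems 1′ and 2 use a different argument: rescaling $\varphi$ near the hyperplane at infinity turns its growth into a problem about one-parameter degenerations. The examples are built from fibrewise exponential maps, in the spirit of Buzzard–Lu [3].

## 1. Maps of finite order

**1.1** Write $\varphi^*\omega\wedge\beta^{n-1}=|d\varphi|^2\beta^n$ and $\varphi^*\omega^n=|J(\varphi)|^2\beta^n$. Then $|J(\varphi)|\le|d\varphi|^n$, and
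$$\int_{B_r}|d\varphi|^2\le Cr^{2n-2}\,T(2r)\qquad(r\ge1).\tag{1}$$

Blowing up a submanifold of $X$ changes $T$ by at most a bounded factor. Indeed, the blow-up carries a metric $C\pi^*\omega-\Theta(E)$, and the characteristic function of the exceptional divisor $E$ is bounded below by the first main theorem.

In [5], dominant maps from $\mathbb C^N$ with $N\ge n$ are also allowed. For Kähler $X$ our bounds on the order extend to them. One places the origin at a point where the map is a submersion, restricts to $n$-planes through it, and applies Crofton's formula and Fatou's lemma.

**1.2** For $s\in H^0(X,mK_X)$ write $\varphi^*s=P_s\,(dz_1\wedge\dots\wedge dz_n)^m$. By Hartogs' theorem $P_s$ is entire, and $|P_s|^{2/mn}\le C|d\varphi|^2$. As in Kodaira [13], we apply the mean value inequality. With (1) it gives
$$\sup_{B_r}|P_s|^{2/mn}\le Cr^{-2}\,T(4r).$$
So if $\underline\rho<\infty$, every $P_s$ is a polynomial. The function field of the base $Y$ of the Iitaka fibration is generated by ratios of pluricanonical forms. Hence $\varphi$ induces a dominant *rational* map $g:\mathbb C^n\dashrightarrow Y$. This proves the last assertion of Theorem 1′.

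For example, let $X$ be an elliptic surface over an elliptic curve, with a section and with $\chi(\mathcal O_X)>0$. Then $\kappa=1$ and $Y$ is not unirational, so every non-degenerate map has infinite order. Such maps exist [3]: trivialise the bundle of Lie algebras over the universal cover of $Y$ and exponentiate.

**1.3** The Iitaka volume enters through a dimension count.

**Lemma 1.** *Suppose $\kappa\ge1$ and all the $P_s$ are polynomials. Then $\gamma:=\sup_{m,s}\deg P_s/m\ge\delta(X)$. If $X$ is Kähler, the supremum is attained.*

**Proof.** Choose $s_0,\dots,s_\kappa\in H^0(X,m_0K_X)$ such that the $t_i=s_i/s_0$ are algebraically independent. Choose an affine subspace $L\subset\mathbb C^n$ of dimension $\kappa$ on which $P_{s_0}\not\equiv0$ and the $t_i\circ\varphi$ remain independent.

If $0\ne s\in H^0(X,mK_X)$, then $u=s^{m_0}/s_0^m$ satisfies a polynomial relation $\sum a_j(t)u^j=0$ with $a_0\neq0$. Therefore $P_s|_L\not\equiv0$. This gives
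$$h^0(X,mK_X)\le\binom{\lfloor m\gamma\rfloor+\kappa}{\kappa},$$
so $\gamma\ge\delta(X)$.

The canonical ring of a compact Kähler manifold is finitely generated [10]. In that case the supremum is attained at a generator. ∎

## 2. Proof of Theorem 1

**2.1** Let $\theta=i\partial\bar\partial\log\det\omega$ be the curvature form of $K_X$. We use the following Schwarz lemma.

**Proposition 1.** *Under the hypotheses of Theorem 1 there is $C=C(X,\omega)$ with the following property. For every non-degenerate meromorphic map $h:B_1\dashrightarrow X$ and every $\theta$-psh function $\psi\le0$,*
$$\sup_{B_{1/2}}|J(h)|^2e^{\psi\circ h}\le C\Big(1+\int_{B_1}|dh|^2\Big)^{n-\nu}.$$

The Monge–Ampère equation, the Dirichlet problem and Ahlfors' argument are used as in [4, §2]. The additional input is the uniform estimate (3), which allows us to take a supremum on the left.

**2.2** For $0<\varepsilon\le1$, the class of $\theta+\varepsilon\omega$ is big, of volume at least $c\,\varepsilon^{n-\nu}$ (see [1], or [4, 2.4]). By [2] there is a $(\theta+\varepsilon\omega)$-psh function $f_\varepsilon$ with $\sup f_\varepsilon=0$, locally bounded on a Zariski open set, which satisfies there
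$$(\theta+\varepsilon\omega+i\partial\bar\partial f_\varepsilon)^n=c_\varepsilon\,\omega^n,\qquad c_\varepsilon\ge c\,\varepsilon^{n-\nu}.\tag{2}$$

By [6, §1.4], $f_\varepsilon+M$ dominates every non-positive $(\theta+\varepsilon\omega)$-psh function. The constant $M$ depends only on $n$, on an $L^p$ bound for the normalised density, and on Skoda's exponential integrability constants for such functions. Here the normalised density is constant, and $\theta+\varepsilon\omega\le C\omega$. So $M$ is independent of $\varepsilon$, and
$$f_\varepsilon\ge\psi-M.\tag{3}$$

**2.3** Put $\mathcal E=1+\int_{B_1}|dh|^2$, which we may assume finite, and take $\varepsilon=1/\mathcal E$. Normalise the Laplacian by $i\partial\bar\partial u\wedge\beta^{n-1}=\Delta u\,\beta^n$. Let $U$ be the Green potential on $B_1$ with $\Delta U=|dh|^2$. Then $U\le0$ and $\int_{B_1}|U|\le C\mathcal E$. Set
$$u=\log\big(c_\varepsilon|J(h)|^2\big)+f_\varepsilon\circ h+\varepsilon U .$$

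Locally $U$ differs by a harmonic function from a potential of the closed positive current $h^*\omega$. With that potential in place of $U$, the function $u$ is psh outside the indeterminacy set, because $i\partial\bar\partial\log|J(h)|^2\ge h^*\theta$. It extends as a psh function across this set of codimension at least two. Hence $u$ is subharmonic on $B_1$.

If $v$ is bounded and psh with $(i\partial\bar\partial v)^n\ge F\beta^n$, then $\Delta v\ge F^{1/n}$ [7]. We apply this to the pull-back of (2), off a proper analytic subset. Since $\Delta u$ is a positive measure and $f_\varepsilon,U\le0$, we get on all of $B_1$
$$\Delta u\ge\big(c_\varepsilon|J(h)|^2\big)^{1/n}\ge e^{u/n}.$$

**2.4** By convexity of the exponential, every mollification $u'$ of $u$ satisfies $\Delta u'\ge e^{u'/n}$. Let $R=7/8$. At a maximum point of $(R^2-|z|^2)^2e^{u'/n}$ in $B_R$,
$$0\ge\tfrac1n\Delta u'+2\Delta\log(R^2-|z|^2)\ge\tfrac1ne^{u'/n}-C(R^2-|z|^2)^{-2}.$$
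So this maximum is at most $nC$. Hence $u\le C'$ on $B_{3/4}$, with $C'$ depending only on $n$.

By (2) and (3), the psh function $w=\log|J(h)|^2+\psi\circ h$ satisfies
$$w\le C+(n-\nu)\log\mathcal E-\varepsilon U\quad\text{on }B_{3/4}.$$
Since $\varepsilon\int|U|\le C$, the mean value inequality on balls of radius $1/4$ proves Proposition 1. ∎

**2.5** Put $S(r)=\sup_{B_r}|J(\varphi)|^2e^{\psi\circ\varphi}$. Proposition 1 for $h(z)=\varphi(2rz)$, together with (1), gives
$$r^{2n}S(r)\le C\,(1+T(4r))^{n-\nu}.$$
The mean value inequality gives $r^{2n}S(r)\le C\deg(2r)$. It remains to choose $\psi$ with $S(r)\ge c\,r^{2\delta(X)}$.

If $\kappa\le0$, any $\psi$ will do. Otherwise take $\psi=\frac1m\log|s|^2$ with $|s|\le1$, so that $S(r)=\sup_{B_r}|P_s|^{2/m}$. Either some $P_s$ is transcendental, or Lemma 1 provides $s$ with $\deg P_s\ge m\delta(X)$. In both cases Theorem 1 follows. ∎

## 3. Reduction to a one-parameter degeneration

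In Sections 3–5 we assume $\kappa\ge1$, $d=n-\kappa\ge1$ and $\underline\rho<\infty$. We fix $s\in H^0(X,mK_X)$ with $\deg P_s>0$, and put
$$\mu=n+\deg P_s/m>n.$$

**3.1** Restrict to $\mathbb C(Y)$, via $g$, the order of vanishing along the hyperplane at infinity $H$. If the restriction is trivial, $H$ dominates $Y$ and we put $k=0$. Otherwise it equals $k\,\mathrm{ord}_D$ with $k\ge1$, where $D$ is a prime divisor on a suitable smooth projective model $Y$, and $H$ dominates $D$ [15, Lemma 2.45]. By 1.1 we may assume that the Iitaka fibration $f:X\to Y$ is holomorphic.

Choose $y_1,\dots,y_\kappa\in\mathbb C(Y)$ that are local coordinates at a general point of $D=\{y_1=0\}$, or of $Y$ if $k=0$. Set
$$G(t,z)=(t^{-k}y_1,y_2,\dots,y_\kappa)\big(g(z/t)\big).$$
For general $a\in\mathbb C^n$, the map $G$ is regular at $(0,a)$ and $G(0,\cdot)$ is a submersion at $a$. This is clear for $k=0$. For $k>0$, the last $\kappa-1$ components of $G(0,\cdot)$ are independent and homogeneous of degree $0$, while the first is non-zero and homogeneous of degree $-k$. We also take $a$ outside the zero set of the leading form of $P_s$.

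The implicit function theorem gives charts $(b,w)\mapsto Z(t,b,w)$ near $a$, holomorphic in $t\in\mathbb D$, with $G(t,Z)=b$. Here $\mathbb D$ is a small disc, which we shrink freely, and $b,w$ run over small balls $V\subset\mathbb C^\kappa$, $W\subset\mathbb C^d$. For general $b$,
$$\Phi(t,w)=\varphi\big(Z(t,b,w)/t\big)$$
is meromorphic on $\mathbb D^*\times W$. It lies over the arc $y=(t^kb_1,b_2,\dots,b_\kappa)$.

Pull $f$ back to this arc, and resolve the main component by blow-ups over $t=0$. We obtain a manifold $\mathcal X$, proper over $\mathbb D$ and smooth over $\mathbb D^*$. Its central fibre $\mathcal X_0=\sum m_iE_i$ has simple normal crossing support. We regard $\Phi$ as a map to $\mathcal X$.

**3.2** Write $s=\sigma\otimes(\frac{dy_1}{y_1}\wedge dy_2\wedge\dots\wedge dy_\kappa)^m$, with $\sigma$ a relative $m$-canonical form. Pull this identity back by $(b,w)\mapsto\varphi(Z/t)$ for fixed $t$. The left side becomes $t^{-mn}P_s(Z/t)(dZ)^m$, and the form on the base becomes $db/b_1$. Therefore
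$$\Phi^*\sigma=t^{-m\mu}\,u(t,w)\,(dw)^m,\qquad u\in\mathcal O^*(\mathbb D\times W).\tag{4}$$
Moreover one of the following holds.

- **(C)** The family $\mathcal X$ and the form $\sigma$ are constant. This is the case $k=0$.
- **(H)** The form $\sigma\otimes(dt/t)^m$ is holomorphic on $\mathcal X$.

Indeed, if $k>0$, adjunction shows that $\sigma\otimes(dy_1/y_1)^m$ is holomorphic on the smooth slice $\{y_i=b_i,\ i\ge2\}$ of $X$. Its pull-back to $\mathcal X$ is $k^m\sigma\otimes(dt/t)^m$.

**3.3** Fix a non-zero test function $\chi_0\ge0$ on $W$. For $t=e^{i\vartheta}/r$, put
$$h(r)=\int_0^{2\pi}\!d\vartheta\int_W\chi_0\,\Phi(t,\cdot)^*\omega\wedge\beta^{d-1},\qquad\lambda=\liminf_{r\to\infty}\frac{\log^+h(r)}{2\log r}.$$
By (1), the integral of $h(r)$ over $b\in V$ is at most $CT(Cr)$. Apply Fatou's lemma along a sequence realising $\underline\rho$. For almost every $b$ we get
$$2\lambda\le\underline\rho.\tag{5}$$
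We fix such a general $b$.

Let $\phi$ be smooth on each fibre over $\mathbb D^*$, with $\phi=O(\log r)$. By integration by parts, adding $i\partial\bar\partial\phi$ to $\omega$ changes $h$ by $O(\log r)$, so it does not change $\lambda$. The blow-ups in 3.1 give a Hermitian metric on $\mathcal X$ whose restriction to these fibres is $C\omega+i\partial\bar\partial\phi$, with $\phi$ of this kind. Hence $\lambda$ may be computed with any Hermitian metric on $\mathcal X$.

**Lemma 2.** *Assume (4). In case (C), $d\lambda\ge\mu$. In case (H), put*
$$a_i=\tfrac1m\,\mathrm{ord}_{E_i}\big(\sigma\otimes(dt/t)^m\big)\ge0,\qquad \ell=\min_i\frac{1+a_i}{m_i}.$$
*Then $d\lambda\ge\mu+\ell/(d+1)$.*

**Proof.** By (4), $r^\mu\le C\,|\sigma|^{1/m}\,|d_w\Phi|^d$ on the support of $\chi_0$, where $|\sigma|$ is the norm along the fibres. In case (C) this norm is bounded.

In case (H), take local coordinates with $t=\prod_{i\le p}x_i^{m_i}$, where $p\le d+1$. Then $|dt/t|\ge c/\min|x_i|$, so
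$$|\sigma|^{1/m}\le C\min|x_i|\prod|x_i|^{a_i}\le C\prod|x_i|^{(1+a_i)/(d+1)}\le C|t|^{\ell/(d+1)}.$$
In both cases we integrate the resulting lower bound for $|d_w\Phi|^2$. ∎

By (5), $d\,\underline\rho\ge2n+2\deg P_s/m$. Taking the supremum over $s$ and using Lemma 1 proves Theorem 1′. ∎

**3.4** Under the hypotheses of Theorem 2, $\mathcal X$ is projective over $\mathbb D$. For $d=1$ this is automatic: take discs transverse to the components of $\mathcal X_0$. So $\mathcal X$ defines a smooth projective variety $F$ over the field $\mathbb K=\mathbb C\{t\}[1/t]$.

Consider two Fubini–Study metrics on the same line bundle, each defined by generating sections over $\mathbb K$. By the Nullstellensatz, the logarithm of their ratio is $O(\log r)$. Also, a large multiple of an ample bundle, minus any given bundle, is globally generated. By 3.3, $\lambda$ can therefore be computed in any projective embedding of $F$. It does not increase when $\Phi$ is composed with a $\mathbb K$-morphism, and it is unchanged if that morphism is finite.

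In all cases of Theorem 2, $F$ maps birationally onto a unique smooth minimal model, which is therefore defined over $\mathbb K$. Geometrically this model is an étale quotient of an abelian variety, a K3 surface or an Enriques surface. We replace $F$ by it. This preserves (4), (5), (C) and (H).

**3.5** We can also pass to the abelian or K3 cover. Let $\mathcal X^*$ be the part of $\mathcal X$ over $\mathbb D^*$. The domain on which $\Phi$ is holomorphic has fundamental group $\mathbb Z$, so $\Phi$ splits the sequence
$$1\to\pi_1(F_t)\to\pi_1(\mathcal X^*)\to\mathbb Z\to1 .$$
Let $\Lambda\subset\pi_1(F_t)$ be the translation lattice, or the trivial group in the K3 and Enriques cases. It is characteristic and of finite index. The subgroup $\Lambda\rtimes\mathbb Z$ defines a finite étale cover of $\mathcal X^*$, to which $\Phi$ lifts meromorphically.

By the Grauert–Remmert theorem this cover extends to a finite cover of $\mathcal X$. So it comes from a projective $\mathbb K$-variety, and (4), (5) and (H) persist. In case (C), the form $\sigma$ is still pulled back from the constant fibre, and the new monodromy is a deck transformation over that fibre.

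## 4. Abelian fibres

We now prove Theorem 2(a) and (c). By 3.4 and 3.5, we may assume that $F$ is a torsor under an abelian variety $A$ over $\mathbb K$.

**Proposition 2.** *There are rational numbers $\lambda_1,\dots,\lambda_d\le\lambda$ with the following properties.*

*(i) The eigenvalues of the monodromy on $H_1(A_t,\mathbb Z)$ are the numbers $e^{\pm2\pi i\lambda_j}$.*

*(ii) $\sum\lambda_j>n$.*

*(iii) If no $\lambda_j$ is an integer, then $\sum_j\lceil N\lambda_j\rceil\ge Nn+2$ for every integer $N\ge1$.*

**4.1** We use the standard description of degenerating abelian varieties ([9], [19]). Over some $\mathbb K(t^{1/q})$, the identity component $\mathcal A$ of the Néron model is semi-abelian. Its invariant differentials have a basis of Galois eigenvectors. Write them as $t^{b_j}\eta_j$, with $\eta_j$ defined over $\mathbb K$ and $b_j\in\mathbb Q$; these exponents are essentially Edixhoven's jumps [8].

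This basis generates the canonical extension of the Hodge bundle. Consequently the monodromy eigenvalues are the $e^{\pm2\pi ib_j}$, and
$$\|t^{b_j}\eta_j\|^2=O(\log r)\tag{6}$$
for the flat metric of any polarisation.

**4.2** The torsor $F$ has finite order. So there is a finite $\mathbb K$-morphism $\iota:F\to A$, equivariant for multiplication by a positive integer. We view the $\eta_j$ as forms on $F$ too.

Let $\omega_L$ be a Fubini–Study form of a symmetric very ample bundle $L$ on $A$. Since $[2]^*L\simeq L^4$, on the fibres we have $\frac14[2]^*\omega_L=\omega_L+i\partial\bar\partial\phi$ with $\phi=O(\log r)$. By Tate's limit argument, the flat form on each fibre is
$$\omega_L+i\partial\bar\partial\sum_{j\ge0}4^{-j}\phi\circ[2^j].$$
Its potential is again $O(\log r)$. So 3.3, 3.4 and (6) give
$$\int_0^{2\pi}\!d\vartheta\int_W\chi_0\,|\Phi^*\eta_j|^2\le C\,r^{2b_j}\,\big(h(r)+\log r\big)\log r .$$

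The relative form $\Phi^*\eta_j$ is holomorphic on $\mathbb D^*\times W$, and it is non-zero by (4). Expand it in a Laurent series in $t$ and apply Parseval's identity. It follows that it has a finite pole order $e_j\in\mathbb Z$ along $t=0$, and that $\lambda_j:=e_j-b_j\le\lambda$. This proves (i).

Replace $\eta_j$ by $t^{e_j}\eta_j$. Now $\Phi^*\eta_j$ is holomorphic at $t=0$. If $(\xi_j)$ is the dual basis of invariant vector fields, the $t^{\lambda_j}\xi_j$ form a basis of $\mathrm{Lie}\,\mathcal A$. Write
$$\sigma=t^{-m\mu'}\cdot(\text{unit})\cdot(\eta_1\wedge\dots\wedge\eta_d)^m .$$
Comparison with (4) gives $\mu'\ge\mu>n$.

**4.3** The next computation is of Reid–Tai type. Let $\tau^N=t$, and suppose that $F$ has a point $p$ over $\mathbb K(\tau)$. Consider
$$\Psi(\tau,\zeta)=p(\tau)+\exp\Big(\sum_j\zeta_j\,\tau^{\lceil N\lambda_j\rceil}\xi_j\Big).$$
After a further finite base change, the exponential term is a holomorphic map to $\mathcal A$. Hence $\Psi$ is a meromorphic map to $\mathcal X$ across $\tau=0$.

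The order of $\Psi^*\sigma$ along $\tau=0$ is $m(\sum\lceil N\lambda_j\rceil-N\mu')$. Meromorphic maps pull holomorphic covariant tensors back to holomorphic ones. So this order is at least $0$ in case (C), and at least $m$ in case (H). Thus
$$\sum\lceil N\lambda_j\rceil>Nn\ \text{ in case (C)},\qquad\sum\lceil N\lambda_j\rceil>Nn+1\ \text{ in case (H)}.\tag{7}$$
For sufficiently divisible $N$, the point $p$ exists and all $N\lambda_j$ are integers. This proves (ii).

Suppose now that no $\lambda_j$ is an integer. Then the monodromy $M$ does not have the eigenvalue $1$. This excludes case (C), because an automorphism of a torus that is trivial or has no fixed point has the eigenvalue $1$.

Moreover $M-1$ is surjective on $A_{\rm tors}=H_1(A_t,\mathbb Q/\mathbb Z)$. Take a geometric point $p_0\in\iota^{-1}(0)$. Then $Mp_0-p_0$ is torsion, so it equals $Mx-x$ for some torsion point $x$. The point $p_0-x$ is fixed by the monodromy, hence defined over $\mathbb K$. So (7) applies for every $N$, which proves (iii). ∎

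**4.4** Let $\lambda_1$ be the largest of the $\lambda_j$, and put $x=d\lambda_1-n$. By (5), $d\,\underline\rho\ge2n+2x$. Theorem 2(a) and (c) therefore follow from the next lemma.

**Lemma 3.** *One has $x\ge1/3$. If $d$ divides $n+1$, then $x\ge1$.*

**Proof.** Suppose that $n+1=de$ and $x<1$, so that all $\lambda_j<e$. An integral $\lambda_j$ would be at most $e-1$, contradicting (ii). So (iii) applies with $N=1$ and gives $de\ge n+2$, which is false. This proves the second assertion.

For the first, let $N$ be the denominator of $\lambda_1$. By (ii), $Nx$ is an integer greater than $\sum N(\lambda_1-\lambda_j)\ge0$. So we may assume $N\ge4$.

Let $S$ be the sum of the integers $N(\lambda_1-\lambda_j)$ over those $j$ for which $\lambda_j$ has denominator exactly $N$. We claim that
$$Nx\ge S+2 .$$
If some $\lambda_j$ is an integer, then $N(\lambda_1-\lambda_j)\ge1$ for this $j$, and so $Nx>S+1$. Otherwise (iii) gives $Nn+2\le dN\lambda_1-S$. This proves the claim, and with it the lemma for $N\le6$.

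Let $N\ge7$. There is an integer $a$ prime to $N$ with $N/2-2\le a<N/2$: one of $(N-1)/2$, $N/2-1$, $N/2-2$ works. The monodromy is integral, so all primitive $N$-th roots of unity are eigenvalues. By (i), some $\lambda_i\equiv\pm1/N$ and some $\lambda_j\equiv\pm a/N$ modulo $\mathbb Z$. Hence
$$S\ge N|\lambda_i-\lambda_j|\ge a-1\ge N/2-3 .$$
It follows that $x\ge\frac12-\frac1N>\frac13$. ∎

## 5. Fibres of dimension two

**5.1** We prove Theorem 2(b). Abelian and bielliptic fibres were treated in Section 4. So let $F$ be a K3 or Enriques surface. By (5), it suffices to show that $2\lambda\ge n+\frac13$.

In case (C), $\sigma^2$ is the $m$-th power of a bicanonical form. The pull-back of that form by $\Phi$ is single-valued, so (4) gives $2\mu\in\mathbb Z$. By Lemma 2, $2\lambda\ge\mu\ge n+\frac12$.

In case (H), we may assume by 3.5 that $F$ is a K3 surface. It is defined over the function field of a smooth projective curve $\Gamma\supset\mathbb D$. Indeed, $X$ and the arc of 3.1 are algebraic. The K3 cover of an Enriques surface is given by a square root of a bicanonical form, and that form may be taken algebraic because $\mathbb K^*/\mathbb K^{*2}=\{1,t\}$.

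**5.2** Let $\mathcal Y\to\Gamma$ be a relative minimal model, that is, a projective terminal threefold with generic fibre $F$ and relatively nef canonical class. Take for $\mathcal X$ a log resolution $p:\mathcal X\to\mathcal Y$ of $(\mathcal Y,\mathcal Y_0)$ with the same generic fibre. Let $\pi:\mathcal X\to\Gamma$ be the projection.

Let $\sigma_0\otimes dt/t$ be a rational $3$-form generating $\pi_*K_{\mathcal X}$ at $0$. Its divisor on $\mathcal Y$ is vertical and relatively nef. By Zariski's lemma it is a rational combination of fibres. Let $c$ be the coefficient of $\mathcal Y_0$. Since the form is a generator, $0\le c<1$.

Replacing $s$ by a power, we may assume $mc\in\mathbb Z$. Put $\sigma_1=t^{-mc}\sigma_0^m$. Then $\sigma_1\otimes(dt/t)^m$ trivialises $mK_{\mathcal Y}$ near $\mathcal Y_0$. By (H), $\sigma/\sigma_1$ is a holomorphic function of $t$.

Since $\Phi^*\sigma_0$ is single-valued, (4) gives $\Phi^*\sigma_0=t^{-q}\cdot(\text{unit})\cdot dw$, with $q\in\mathbb Z$ and $q+c\ge\mu>n$. So $q\ge n$, and $q\ge n+1$ if $c=0$.

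Now apply Lemma 2 to $\sigma_1$. The $a_i$ are the discrepancies of $p$, and $\ell>0$ is the log canonical threshold of $\mathcal Y_0$. We obtain
$$2\lambda\ge q+c+\ell/3 .$$
Theorem 2(b) thus follows from the next lemma.

**Lemma 4.** *If $c>0$, then $3c+\ell\ge1$.*

**5.3 Proof.** Suppose not, and put $\alpha=c+\ell$. Then $c<\alpha<1-2c$. For $x\in\mathbb Q$ let $M_x=K_{\mathcal X}-\lfloor x\mathcal X_0\rfloor$.

Up to a $\mathbb Q$-divisor pulled back from $\Gamma$, $M_x$ is $K_{\mathcal X}$ plus a normal crossing boundary with coefficients less than $1$. By Kollár's torsion-freeness theorem [14, 10.15], the sheaves $R^j\pi_*M_x$ are locally free. We compute them.

- $R^1\pi_*M_x=0$, because $H^1(F,\mathcal O_F)=0$.
- By duality, $R^2\pi_*M_x=K_\Gamma\otimes(\pi_*\mathcal O(\lfloor x\mathcal X_0\rfloor))^\vee$. Its degree is a constant minus $\lfloor x\rfloor$.
- The form $t^j\sigma_0\otimes dt/t$ is a local section of $M_x$ exactly when $(j+c)m_i+a_i+1>xm_i$ for all $i$, that is, when $j>x-\alpha$. So the degree of $\pi_*M_x$ is a constant minus $\lfloor x-\alpha\rfloor$.

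With $\Sigma=\mathbb Z\cup(\alpha+\mathbb Z)$, it follows that
$$\chi(M_{x'})-\chi(M_x)=\#\big(\Sigma\cap(x',x]\big)\qquad(x'<x).\tag{8}$$

For $i\ge0$, consider the integral divisor $D_i=K_{\mathcal Y}+(i-1)c\,\mathcal Y_0$. It is linearly equivalent to $iK_{\mathcal Y}$ near $\mathcal Y_0$, and to $K_{\mathcal Y}$ elsewhere. We have $M_{(1-i)c}=\lceil K_{\mathcal X/\mathcal Y}+p^*D_i\rceil$. Relative Kawamata–Viehweg vanishing gives $\chi(M_{(1-i)c})=\chi(\mathcal Y,D_i)$.

Reid's formula [18, Theorem 10.2] states that
$$\chi(D)=\chi(\mathcal O)+\tfrac1{12}D(D-K)(2D-K)+\tfrac1{12}D\cdot c_2+\sum_Qc_Q(D).$$
Here $Q$ runs over the basket of points of type $\frac1r(1,-1,b)$, with $\gcd(b,r)=1$. If $D\sim iK$ at $Q$, then
$$c_Q(D)=-i\,\frac{r^2-1}{12r}+\sum_{j=1}^{i-1}\frac{\overline{jb}\,(r-\overline{jb})}{2r},$$
where the bar denotes the residue modulo $r$.

For $D=D_i$ the cubic term vanishes, since all the divisors involved are combinations of fibres. Taking differences and using (8), we get
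$$\#\big(\Sigma\cap(-ic,(1-i)c]\big)=C_0+\sum_{Q\text{ over }0}\frac{\overline{ib_Q}\,(r_Q-\overline{ib_Q})}{2r_Q},$$
with $C_0$ independent of $i$. Because $c<\alpha<1-2c$, the left side vanishes for $i=0$ and for $i=2$. So $C_0=0$, and every $r_Q$ over $0$ equals $2$.

The index of a terminal point is the least common multiple of the indices in its basket. Hence $2K_{\mathcal Y}$ is Cartier near $\mathcal Y_0$, and $2c\,\mathcal X_0$ is an integral divisor. Thus $M_{x-2c}=M_x+2c\,\mathcal X_0$. Riemann–Roch on $\mathcal X$ gives
$$\chi(M_{x-2c})-\chi(M_x)=2c\,\chi(\mathcal O_F)=4c .$$
As $0<c<1/3$, this forces $c=1/4$. By (8), every interval $(x-\frac12,x]$ then contains exactly one point of $\Sigma$. But $\alpha<1-2c=\frac12$, so for $x=\alpha$ it contains both $0$ and $\alpha$. This contradiction proves Lemma 4 and completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

**6.1** Let $Q_1,\dots,Q_d$ be general polynomials in $y\in\mathbb C^\kappa$, of degrees $p_j\ge1$. Their zero loci and the hyperplane at infinity form a simple normal crossing divisor in $\mathbb P^\kappa$.

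Let $X^\circ$ be the fibre product over $\mathbb C^\kappa$ of the fibrewise smooth loci of the projective cubics
$$v_j^2=4u_j^3-Q_j(y).$$
It is a smooth group scheme. Let $X$ be a smooth projective compactification with a morphism $f:X\to\mathbb P^\kappa$. Put $\Omega=dy\wedge\bigwedge_jdu_j/v_j$.

**Lemma 5.** *Let $a=1$, or let $a=1/6$ and $p_1\equiv1\bmod6$. Assume $\gamma:=\frac16\sum p_j-\kappa-a>0$. Then $\kappa(X)=\nu(X)=\kappa$, the map $f$ is the Iitaka fibration, and $\delta(X)\ge\gamma$.*

**Proof.** The divisor of $\Omega$ is vertical, so $\nu(X)\le\kappa$. It therefore suffices to show that $R(y)\Omega^m$ is holomorphic for every polynomial $R$ of degree at most $m\gamma$.

Let $E$ be a prime divisor of $X$, with local equation $x=0$ at its general point. Let $q_0$ and $q_j$ be the multiplicities along $E$ of the pull-backs of the hyperplane at infinity and of $\{Q_j=0\}$. If they all vanish, $E$ meets $X^\circ$ and there is nothing to prove. Assume that they do not.

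The functions $(Q_j^{-1/3}u_j,\,Q_j^{-1/2}v_j)$ define a map to the elliptic curve $v^2=4u^3-1$. At the general point of $E$ this map is holomorphic in $x^{1/6}$. Let $\alpha_j$ be the pull-back of $du/v$. It is $Q_j^{1/6}$ times a rational form congruent to $du_j/v_j$ modulo the $dy_i$. Its coefficients in a logarithmic frame along $E$ are bounded. Hence they are divisible by $x^{\{(q_j-p_jq_0)/6\}}$, where $\{\cdot\}$ denotes the fractional part.

On $\mathbb P^\kappa$, consider the multivalued form $R^{1/m}\prod Q_j^{-1/6}\,dy$. As a logarithmic form, it vanishes to order at least $5/6$ along each $\{Q_j=0\}$, and to order at least $a$ at infinity. Its wedge product with the $\alpha_j$ is $R^{1/m}\Omega$. Therefore
$$1+\tfrac1m\,\mathrm{ord}_E(R\,\Omega^m)\ \ge\ aq_0+\tfrac56\sum_{j\ge1}q_j+\sum_{j\ge1}\Big\{\frac{q_j-p_jq_0}6\Big\}.$$
The right side is at least $1$ in every case:

- If $q_0=0$, it is at least $\frac56+\frac16$.
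- If $q_0\ge1$, and either $a=1$ or some $q_j\ge1$ with $j\ge1$, the first two terms suffice.
- In the remaining case it is at least $q_0/6+\{-q_0/6\}\ge1$. ∎

**6.2** Let $\wp'^2=4\wp^3-1$. Write $\zeta^2\wp(\zeta)=W_1(\zeta^6)$ and $\zeta^3\wp'(\zeta)=W_2(\zeta^6)$. The Weierstrass sigma function expresses $W_1(x)$ and $W_2(x)$ as quotients of entire functions bounded by $\exp C(1+|x|^{1/3})$.

The fibrewise exponential $\exp:\mathbb C^\kappa\times\mathbb C^d\to X^\circ$ is holomorphic and non-degenerate. It is given by
$$u_j=w_j^{-2}\,W_1\big(w_j^6Q_j(y)\big),\qquad v_j=w_j^{-3}\,W_2\big(w_j^6Q_j(y)\big).$$
Let $\varphi$ be its composite with a dominant rational map $z\mapsto(y,w)$. Suppose that each $w_j^6Q_j(y)$ is a polynomial in $z$ of degree at most $N$. Since $y,u,v$ generate $\mathbb C(X)$, we get
$$T(r)=O(r^{N/3}).\tag{9}$$

**6.3** For (a), take $p_1=6e$, $\ p_j=6e-6$ for $j\ge2$, and $a=1$. Then $\gamma=de-n$. For $z=(z_0,z',z''_2,\dots,z''_d)$ with $z'\in\mathbb C^\kappa$, put
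$$y=z'/z_0,\qquad w_1=z_0^e,\qquad w_j=z_0^{e-1}z''_j\quad(j\ge2).$$
By (9), $T(r)=O(r^{2e})$.

Consider the preimages in $B_r$ of a general point of $X$. The value of $y$ is fixed. Each $w_jQ_j(y)^{1/6}$ lies in a coset of the period lattice of $\wp$ and has modulus at most $Cr^e$. Finally, $(y,w)$ determines $z$ up to $e$ choices. Hence $\deg(r)=O(r^{2de})$.

Theorem 1 and Lemma 5 give the reverse inequalities, and force $\delta(X)=de-n$.

For (b) and (c), take all $p_j=p$ and $\varphi=\exp$. By (9), the order is at most $2+p/3$.

- For (b), take $a=1/6$. Then $\gamma=1/6$ and $2+p/3=(2n+\frac23)/d$. By Theorem 2(c), this is the exact order.
- For (c), take $a=1$ and $p=\lfloor6(\kappa+1)/d\rfloor+1$.

**6.4** Finally, let $\kappa=d=1$ and $p_1=12$. Then $X^\circ$ lies in an elliptic K3 surface $S$ with a smooth fibre at infinity. By (9), $\exp:\mathbb C^2\to S$ has order at most $6$.

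Let $X$ be a logarithmic transform of $S$ of multiplicity two along that fibre. Kodaira's canonical bundle formula gives $\kappa(X)=1$. Since $\chi(\mathcal O_X)=2$ and the base is rational, $b_1(X)=0$, so $X$ is Kähler.

Over $\mathbb C$ the surfaces $X$ and $S$ are isomorphic. Near infinity the isomorphism is a fibrewise translation by a constant multiple of $\log y$. Hence $\omega_X\le C(\omega_S+i\,dy\wedge d\bar y)$ over $\mathbb C$. So the holomorphic map $\exp:\mathbb C^2\to X$ has order at most $6$, and exactly $6$ by Theorem 2(a). ∎

## Bibliography

[1] Boucksom, S., Demailly, J.-P., Păun, M., Peternell, T. *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013).

[2] Boucksom, S., Eyssidieux, P., Guedj, V., Zeriahi, A. *Monge–Ampère equations in big cohomology classes*, Acta Math. **205** (2010).

[3] Buzzard, G., Lu, S. *Algebraic surfaces holomorphically dominable by $\mathbb C^2$*, Invent. Math. **139** (2000).

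[4] Campana, F., Păun, M. *Une généralisation du théorème de Kobayashi-Ochiai*, arXiv:math/0506366.

[5] Campana, F., Winkelmann, J. *Rational connectedness and order of non-degenerate meromorphic maps from $\mathbb C^n$*, arXiv:1412.4381.

[6] Di Nezza, E., Guedj, V., Guenancia, H. *Families of singular Kähler–Einstein metrics*, J. Eur. Math. Soc. **25** (2023); arXiv:2003.08178.

[7] Dinew, S. *An inequality for mixed Monge–Ampère measures*, Math. Z. **262** (2009).

[8] Edixhoven, B. *Néron models and tame ramification*, Compositio Math. **81** (1992).

[9] Faltings, G., Chai, C.-L. *Degeneration of abelian varieties*, Springer, 1990.

[10] Fujino, O. *Some remarks on the minimal model program for log canonical pairs*, J. Math. Sci. Univ. Tokyo **22** (2015).

[11] Hu, Z., Ji, Y., Liu, K. *Log abundance via pluricanonical nonvanishing*, arXiv:2612.25116.

[12] Kobayashi, S., Ochiai, T. *Meromorphic mappings onto compact complex spaces of general type*, Invent. Math. **31** (1975).

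[13] Kodaira, K. *Holomorphic mappings of polydiscs into compact complex manifolds*, J. Differential Geom. **6** (1971).

[14] Kollár, J. *Shafarevich maps and automorphic forms*, Princeton Univ. Press, 1995.

[15] Kollár, J., Mori, S. *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.

[16] Noguchi, J., Winkelmann, J. *Order of meromorphic maps and rationality of the image space*, J. Math. Soc. Japan **64** (2012).

[17] OpenAI. *Uniform pluricanonical Iitaka fibrations*, preprint (2026), github.com/openai/math.

[18] Reid, M. *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. **46** (1987).

[19] Schmid, W. *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. **22** (1973).

[20] Ueno, K. *Classification theory of algebraic varieties and compact complex spaces*, Lecture Notes in Math. **439**, Springer, 1975.
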